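# Clique partitions of graphs with a prescribed number of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,k)$ be the largest clique partition number of a graph with $n$ vertices and $k$ edges. Erdős asked for estimates of $f(n,k)$ when $k>n^2/4$. We determine it within a factor $1.07$ at every fixed density, and asymptotically on three intervals of densities, including both ends of the range. We also prove $f(n,k)\le n^2/4-\frac{\sqrt7}{3}(k-n^2/4)+o(n^2)$, where the constant $\sqrt7/3$ is best possible.

## 1. Introduction

Let $\operatorname{cp}(G)$ be the least number of cliques partitioning $E(G)$. Erdős, Goodman and Pósa [8] proved $f(n,k)\le n^2/4$. Erdős [7] asked how this bound can be sharpened for $k>n^2/4$. The question is Problem 1017 in [4].

**Previous results.** Lovász [12] treated the analogous question for covers, showing that $e(\overline G)+O(n)$ cliques suffice. For partitions, the best upper bounds I know come from packing theorems. Write $k=\lfloor n^2/4\rfloor+\ell$.

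- The triangle packings of [11, 5] give $f(n,k)\le n^2/4-\ell/3+O(1)$.
- For $n\ll\ell\ll n^2$, the theorem of Bai, He, Ma and Yan [1], which sharpens work of Győri, gives $f(n,k)\le n^2/4-\ell+(8/9+o(1))\ell^2/n^2$.
- For $k=(1/2-\mu)n^2$, the $K_r$-packings of Balogh and Wigal [3] give $f(n,k)\le(O(\mu^{2/3})+o(1))n^2$.
- For $K_4$-free graphs, the theorem of Győri and Keszegh [10] gives $\operatorname{cp}(G)\le n^2/4-\ell$.

**New results.** For $s,t\ge0$ and integers $j\ge1$, put
$$h_j(s,t)=\frac{2st}{j+1}-\frac{t^2}{j(j+1)},\qquad h(s,t)=\sup_j h_j(s,t).$$
Then $h=h_j$ when $t/j\le s\le t/(j-1)$, with no upper restriction for $j=1$. Write $h(x)=h(x,1-x)$. Explicitly,
$$h(x)=(1-x)\Big[x^2+\Big(x-\frac1{j+1}\Big)\Big(\frac1j-x\Big)\Big]\qquad\Big(\frac1{j+1}\le x\le\frac1j\Big).\tag{1}$$
Define
$$F(\mu)=\sup\big\{\mu-\tfrac12d^2+h(d,y):\ d,y\ge0,\ d+y\le1,\ (1-y)^2+d^2=4\mu\big\}.$$
Taking $d+y=1$ shows that $F(\mu)\ge h(\sqrt{2\mu})$.

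**Theorem 1.** There is an absolute constant $\eta>0$ with the following property. Fix $0<\mu<1/4$, put $x=\sqrt{2\mu}$, and let $k=(1/2-\mu+o(1))n^2$.

(a) We have $F(\mu)-o(1)\le f(n,k)/n^2\le1.07F(\mu)+o(1)$.

(b) If $\mu<\eta$, or if $3/8\le x\le(5-\sqrt7)/6$, then $f(n,k)=(h(x)+o(1))n^2$.

(c) If $m=1/4-\mu<\eta$, then $f(n,k)=(F(\mu)+o(1))n^2$, and $F(\mu)=\frac14-m+\frac29m^2+O(m^3)$.

**Theorem 2.** For fixed $\lambda\ge\sqrt7/3$, the maximum of $\operatorname{cp}(G)-\lambda e(\overline G)$ over $n$-vertex graphs is
$$\Big(\max_{0\le x\le1}\big(h(x)-\tfrac\lambda2x^2\big)+o(1)\Big)n^2.$$
In particular,
$$\operatorname{cp}(G)\le\frac{n^2}4-\frac{\sqrt7}3\Big(e(G)-\frac{n^2}4\Big)+o(n^2),\qquad \operatorname{cp}(G)\le2e(\overline G)+o(n^2).$$
The constants $\sqrt7/3$ and $2$ are best possible.

These results answer Erdős's question at every fixed density up to the factor $1.07$. I do not determine the exact constant at every density, and the error terms are only $o(n^2)$.

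**Method.** Ning [13] studied the difference between clique partition and cover numbers. His key idea is that the two-vertex members of an optimal partition form a dense triangle-free skeleton. The skeleton yields a nearly complete cut, and edges inside its sides can be repacked into crossing triangles. Section 5 uses a fractional form of this idea. Its treatment of exceptional vertices is related to that in [1].

The other main ingredient is a sharp inequality for complete multipartite graphs (Proposition 5). We apply it through Zykov symmetrization, which was used for fractional clique partitions in [2].

## 2. Preliminaries and the construction

In (1), the product in brackets is at most $x^2/(4j(j+1))$, and $(1-x)/(j(j+1))\le x^2$. Hence
$$x^2(1-x)\le h(x)\le x^2(1-x/2)^2\le x^2-\tfrac34x^3.\tag{2}$$

A *weighted graph* is a finite graph in which each vertex $v$ has a mass $|v|\ge0$. Vertices of mass zero may be deleted. Write $|S|$ for the mass of a set $S$, and put
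$$e(G)=\sum_{uv\in E}|u||v|,\qquad \mu(G)=\tfrac12|V|^2-e(G).$$
For a vertex set $S$, the quantities $e(S)$ and $\mu(S)$ refer to the induced subgraph. The graph is *normalized* if $|V|=1$.

A function $w:E\to\mathbb R$ is *admissible* if its sum over the edges of each clique is at most $1$. Admissibility passes to subgraphs and does not depend on the masses. Put
$$W(G)=\sum_{uv\in E}w(uv)|u||v|.$$
By linear programming duality, the maximum $\operatorname{cp}^*(G)$ of $W(G)$ is the least total weight of a *fractional partition*. This is an assignment of nonnegative weights to cliques that gives each edge $uv$ total weight exactly $|u||v|$.

Give each vertex of an ordinary $n$-vertex graph mass $1/n$. The rounding theorem of Balogh, He, Krueger, Nguyen and Wigal [2, Theorem 1.10], for edge decompositions with unit costs, gives uniformly
$$\operatorname{cp}(G)=n^2\operatorname{cp}^*(G)+o(n^2).$$
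So for the upper bounds it suffices to bound $W$ in terms of $\mu$ for normalized weighted graphs.

**Lemma 3.** In the setting of Theorem 1, $f(n,k)\ge(F(\mu)-o(1))n^2$.

*Proof.* Fix $j$, and $d,y$ as in the definition of $F$. Put $a=(1-y-d)/2$ and $b=a+d$. Take independent sets $A,B$ and a clique $Y$ of orders $an,bn,yn$, up to rounding, with all edges between different sets. Give edges of types $AB$, $BY$, $AY$, $YY$ the respective weights
$$1,\qquad \frac2{j+1},\qquad-\frac2{j+1},\qquad-\frac2{j(j+1)}.$$
A clique meeting both $A$ and $B$ has weight at most $1$. A clique missing $B$ has weight at most $0$. A clique consisting of one vertex of $B$ and $i$ vertices of $Y$ has weight
$$1-\frac{(i-j)(i-j-1)}{j(j+1)}\le1.$$
So $\operatorname{cp}$ is at least the total weight, which is $(ab+h_j(d,y))n^2+O(n)$. Here $(a^2+b^2)/2=\mu$ and $ab=\mu-d^2/2$. To obtain exactly $k$ edges, move $o(n)$ vertices from $B$ to $Y$ and delete $o(n^2)$ edges. This changes the total weight by $o(n^2)$. ∎

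These graphs are used for triangle packings in [1]. For $a=0$, the bound is the classical second-moment bound; compare [6, 14].

**Merging.** To *merge* distinct nonadjacent vertices $u,v$, give all their mass to $u$ with probability $|u|/(|u|+|v|)$, and otherwise give it all to $v$. Repeated merging, in any order, ends in a random complete weighted graph $K$. Let $X$ be its largest mass. Then $X$ is at least every original mass.

Put $\delta_v=|V\setminus N(v)|$, which includes the mass of $v$.

**Lemma 4.** We have $\mathbb EW(K)=W(G)$ and $\mathbb E\mu(K)=\mu(G)$. If $G$ is normalized, then $\mathbb EX^3\le3\mu(G)\max_v\delta_v$.

*Proof.* Let $k_3$ be the sum of $|u||v||r|$ over all triangles $uvr$. Each of $W,e,k_3$ is multilinear in the masses, and no monomial contains two nonadjacent vertices. So merging preserves their expectations.

In a normalized complete graph, $\sum|v|^3=1-3e+3k_3$. Sample three vertices of $G$ independently according to mass, and let $N$ count the pairs that are equal or nonadjacent. Then
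$$\mathbb EX^3\le1-3e(G)+3k_3(G)=\tfrac12\mathbb E(N-1)_+\le\tfrac12\mathbb E\binom N2=\tfrac32\sum_v|v|\delta_v^2.$$
Finally, $\sum_v|v|\delta_v=2\mu(G)$. ∎

## 3. Complete weighted graphs

**Proposition 5.** Let $K$ be a complete weighted graph with admissible $w$. Let $v$ be a heaviest vertex, of mass $s$. Let $t$ be the remaining mass, and put $\nu=\mu(K)-s^2/2$. Then
$$W(K)\le s^2\qquad\text{and}\qquad W(K)\le h(s,t)+\nu.$$
If $t/2\le s\le t$, then moreover
$$W(K)\le h_2(s,t)+\frac{1+2s/t}3\,\nu.$$

*Proof.* The case $t=0$ is trivial, so scale to $t=1$. Let $a$ be the largest mass in $K-v$. Then $2\nu=\sum_{u\ne v}|u|^2\ge a^2$. Put
$$D=\sum_{u\ne v}|u|w(vu)\le1,\qquad W'=W(K-v),\qquad P(s)=sD+W'.$$
Thus $W(K)=P(s)$. We regard $P$ as an affine function and prove the bounds for all $s\ge a$.

*Step 1: two basic bounds.* For $s\ge a$, form a clique by taking $v$ and each other vertex $u$ independently with probability $|u|/s$. Its expected weight is $P(s)/s^2$. Hence
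$$P(s)\le s^2\qquad(s\ge a).\tag{3}$$

Within this proof set $w(uu)=0$. Sample $u,r$ independently from $K-v$ according to mass. The sum $w(vu)+w(vr)+w(ur)$ is at most $1$ if $u\ne r$, and at most $2$ otherwise. Therefore
$$P(1)\le\tfrac12+\nu.\tag{4}$$
Since $D\le1$, this proves the proposition for $s\ge1$.

*Step 2: the range $1/2\le s\le1$.* Put $E(s)=P(s)-h_2(s,1)=P(s)-2s/3+1/6$. We need $E(s)\le(1+2s)\nu/3$. Both sides are affine, and (4) covers $s=1$. It remains to check $s=\max(a,1/2)$.

By (3), $E(a)\le a^2-2a/3+1/6$. If $a\ge1/2$, this is at most $(1+2a)a^2/6\le(1+2a)\nu/3$, because $(1-a)^2(2a-1)\ge0$.

Suppose $a<1/2$. Sample $u_1,u_2,u_3$ independently from $K-v$ according to mass, and consider
$$1-\sum_iw(vu_i)-\sum_{i<l}w(u_iu_l).$$
This is nonnegative for distinct vertices. For a sample $u,u,r$ with $u\neq r$, the triangle $vur$ shows that it is at least $w(vr)-1$. For three equal vertices it is at least $-2$. Taking expectations gives
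$$1-3D-6W'\ge-6\nu(1-D)-4\nu a.$$
Equivalently, $E(1/2+\nu)\le(1+2a)\nu/3$. Interpolating between $a$ and $1/2+\nu$, we obtain
$$E(\tfrac12)=\frac{\nu E(a)+(\frac12-a)E(\frac12+\nu)}{\frac12-a+\nu}\le\frac{\nu(1-a)^2/3}{(1-a)^2/2}=\frac23\nu.$$

*Step 3: the range $s<1/2$.* Since $h(s,1)$ is piecewise affine, it suffices to check $s=a$ and the breakpoints $s=1/(i-1)\ge a$ with $i\ge3$.

By (2) and homogeneity, $h(a,1)\ge a^2/(1+a)\ge a^2/2$. So (3) handles $s=a$. Step 2 handles $i=3$. For $i\ge4$ we must show
$$P\Big(\frac1{i-1}\Big)\le\frac1{i(i-1)}+\nu.$$
By (3), we may assume $\nu<1/(i(i-1)^2)$.

Let $S$ contain each $u\ne v$ independently with probability $p_u=|u|/a$. Fix a vertex $u_0\neq v$ of mass $a$; it always lies in $S$. Let $R$ count the other vertices of $S$, and put $M=\mathbb ER=1/a-1$ and $q=\sum_{u\ne v,u_0}p_u^2$. Since $2\nu=a^2(1+q)$,
$$M>(i-1)\sqrt{i(1+q)/2}-1.\tag{5}$$

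Define $\psi(R)=1-\frac{R(R+1)}{i(i-1)}$ for $1\le R\le i-2$, and $\psi(R)=0$ otherwise. Then
$$\sum_{\{u,r\}\subseteq S}w(ur)+\frac R{i-1}\sum_{u\in S}w(vu)\le\frac{R(R+1)}{i(i-1)}+\psi(R).$$
For $R\ge i-1$, this follows by averaging over the cliques consisting of $v$ and $i$ vertices of $S$. For $1\le R\le i-2$, it is a convex combination of the constraints for $S$ and $S\cup\{v\}$. For $R=0$, both sides vanish.

Take expectations, multiply by $a^2$, and use $\sum|u|^2w(vu)\le2\nu$. This gives
$$P\Big(\frac1{i-1}\Big)\le\frac1{i(i-1)}+\frac{2\nu}i+a^2\,\mathbb E\psi(R).$$
It remains to prove
$$\mathbb E\psi(R)\le(1+q)\frac{i-2}{2i}.\tag{6}$$

We have $\psi(R)\le\frac2i(i-1-R)_+\le2^{i-1-R}/i$ and $\mathbb E2^{-R}\le e^{-M/2}$. So (6) holds whenever $2^ie^{-M/2}\le(1+q)(i-2)$. This condition holds in the following cases:

- $i=5$, where $M>5.32$;
- $i>5$, since the bound in (5) grows by more than $2\ln2$ at each step;
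- $i=4$ and $q\ge1/2$, where $M>4.19$.

Finally, let $i=4$ and $q<1/2$, so $M>3.24$. Using $1-p\le e^{-p}$ and $pe^p\le p+2p^2$ on $[0,1]$, we get $\Pr(R=l)\le e^{-M}(M+2q)^l/l!$. Hence
$$\mathbb E\psi(R)\le e^{-M}\Big(\frac{5M}6+\frac{M^2}4\Big)\Big(1+\frac{2q}M\Big)^2\le0.21(1+0.62q)^2\le\frac{1+q}4.$$
This proves (6). ∎

## 4. The sharp linear inequalities

Maximizing a quadratic gives, for $\lambda>0$,
$$\Lambda_j(\lambda):=\max_{x\in\mathbb R}\Big(h_j(x,1-x)-\frac\lambda2x^2\Big)=\frac{2j-\lambda(j+1)}{(j+1)(\lambda j(j+1)+4j+2)}.\tag{7}$$
For $j=2$, the maximum is attained at $x_\lambda=3/(5+3\lambda)$. Put $\lambda_0=\sqrt7/3$ and $x_*=x_{\lambda_0}=(5-\sqrt7)/6$. For $\lambda\ge\lambda_0$ we have $\Lambda_2(\lambda)\ge(1-\lambda)/4$, with equality at $\lambda_0$.

**Proposition 6.** Every normalized weighted graph satisfies
$$W-\lambda\mu\le\begin{cases}\max_{0\le x\le1}\big(h(x)-\lambda x^2/2\big),&\lambda\ge1,\\[2pt] \Lambda_2(\lambda)=h(x_\lambda)-\lambda x_\lambda^2/2,&\lambda_0\le\lambda\le1.\end{cases}$$

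*Proof.* By Lemma 4, we may assume that the graph is complete. Let $X$ be its largest mass, and write $\mu=X^2/2+\nu$. For $\lambda\ge1$, apply Proposition 5. For $\lambda_0\le\lambda\le1$ there are three cases.

*Case $X\ge1/2$.* Proposition 5 gives $W-\mu\le-(2X-1)^2/2$. Also $\mu\le\frac14+\frac14(2X-1)^2$. Hence $W-\lambda\mu\le(1-\lambda)/4$.

*Case $1/3\le X\le1/2$.* Here
$$W-\lambda\mu\le h(X)-\frac\lambda2X^2+\Big(\frac{1+X}{3(1-X)}-\lambda\Big)\nu,\qquad0\le\nu\le\frac{X(1-X)}2.$$
The bound is affine in $\nu$. At $\nu=0$ it is at most $\Lambda_2(\lambda)$. At the other endpoint it equals $(-1+7X-4X^2)/6-\lambda X/2$. This is increasing for $X\le1/2$ and equals $(1-\lambda)/4$ at $X=1/2$.

*Case $X<1/3$.* The first two bounds of Proposition 5 give
$$W-\lambda\mu\le\lambda\big(h(X)-X^2/2\big)+(1-\lambda)X^2.$$
We show that the right side is at most $h(x_*)-\lambda x_*^2/2$, which is at most $\Lambda_2(\lambda)$. Both expressions are affine in $\lambda$, so we check the endpoints. By (7), $\Lambda_j(1)\le1/52$ and $\Lambda_j(5/6)\le1/36$ for $j\ge3$.

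At $\lambda=1$, the right side is at most $1/52<0.02<h(x_*)-x_*^2/2$. At $\lambda=\lambda_0$, it is at most
$$\lambda_0\Big(\frac1{36}-\frac{X^2}{12}\Big)+(1-\lambda_0)X^2\le\frac{\lambda_0}{54}+\frac{1-\lambda_0}9\le\frac{1-\lambda_0}4.$$
Both steps use $\lambda_0<15/17$. ∎

Proposition 6 and the construction of Lemma 3 with $a=0$ prove Theorem 2. The constant $\lambda_0$ is attained at $x=x_*$. The bound with constant $2$ follows from $h(x)\le x^2$, and is sharp because $h(x)/x^2\to1$ as $x\to0$.

As $\lambda$ runs over $[\lambda_0,1]$, the point $x_\lambda$ runs over $[3/8,x_*]$. This proves Theorem 1(b) on that interval.

**Proof of Theorem 1(a).** The function $p\mapsto p(1-\sqrt p/2)^2$ is concave on $[0,1]$. For $x=\sqrt{2\mu}\le3/8$, apply (2) and Proposition 6 with $\lambda=2-3x+x^2>1$. This gives
$$W\le x^2(1-x/2)^2\qquad(x\le3/8).\tag{8}$$
The right side is at most $1.06\,x^2(1-x)\le1.06\,h(x)$.

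For the remaining $\mu\le1/4$, the case $\lambda=\lambda_0$ gives $W\le0.88\mu+0.03$.

If $3/8\le x\le3/7$, this is at most $1.07h(x)$, because the difference is concave in $x$ and positive at both endpoints.

If $9/98\le\mu\le1/4$, choose $y\in[0,4/7]$ such that $d=3y/4$ satisfies $(1-y)^2+d^2=4\mu$. Using $h_2$ gives $F(\mu)\ge\mu+5y^2/96$. Therefore
$$1.07F(\mu)-0.88\mu-0.03\ge0.0175-0.095y+0.1299y^2>0,$$
since the discriminant is negative. Lemma 3 supplies the lower bound. ∎

## 5. Just above $n^2/4$ edges

Put $\Gamma=W-\mu$, and define
$$g(d,y)=h_2(d,y)-\frac{d^2}2=\frac{y^2}{18}-\frac12\Big(d-\frac{2y}3\Big)^2,\qquad m(d,y)=\frac{2y-y^2-d^2}4.$$
For small $m\ge0$ and $\rho\in[1/2,4/5]$, let $y_\rho(m)$ be the small root of $m(\rho y,y)=m$. Set
$$\Phi(m)=\max_{1/2\le\rho\le4/5}g(\rho,1)\,y_\rho(m)^2.$$
Then $\frac14-m+\Phi(m)\le F(\frac14-m)$. Uniformly in $\rho$, we have $y_\rho'(m)=2+O(m)$ and $g(\rho,1)\ge1/24$. Hence, for small $m'>m\ge0$,
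$$\Phi(m)=\tfrac29m^2+O(m^3),\qquad\Phi(m')-\Phi(m)=\Theta(m'^2-m^2).\tag{9}$$

Put $c=1/360$ and $\Psi(d,y)=\max\{g(d,y),(\frac1{18}-c)y^2\}$.

**Lemma 7.** Let $J$ be a weighted graph of mass $y$. Add a vertex of mass $d\ge0$ adjacent to all of $J$. For every admissible $w$, the resulting graph satisfies $\Gamma\le\Psi(d,y)-c\mu(J)$.

*Proof.* By merging within $J$, we may assume that the graph is complete. Let $s,t,\nu$ be as in Proposition 5, so $t\le y$. Since $\mu(J)\le y^2/2$, we are done whenever $\Gamma\le(\frac1{18}-\frac1{240})y^2$.

We have $h_j(s,t)-s^2/2\le\frac{j-1}{j(j+1)^2}t^2$, which is at most $t^2/24$ for $j\ne2$. So if $s\notin[t/2,4t/5]$, Proposition 5 gives $\Gamma\le t^2/20$, and we are done.

Otherwise it gives $\Gamma\le g(s,t)-2\nu/15$. This proves the lemma if the added vertex is heaviest. If it is not, then $y=s+t-d$ and $\nu\ge d^2/2$. When $d\le t/4$, we have $t\le4y/5$, and $\Gamma\le t^2/18$ suffices. When $d>t/4$, we have $\Gamma\le(\frac1{18}-\frac1{240})t^2$. ∎

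Theorem 1(c) follows from Lemma 3, (9) and the next proposition.

**Proposition 8.** If $G$ is normalized and $m=1/4-\mu(G)\ge0$ is sufficiently small, then $\Gamma\le\Phi(m)$.

*Proof.* We choose a small absolute constant $\theta>0$, and then require $m$ to be small in terms of $\theta$. Implied constants do not depend on $\theta$. Integrals are sums weighted by mass.

Suppose $\Gamma>\Phi(m)$, with $w$ optimal. Deleting an edge with $w<-1$ and reoptimizing increases $\Gamma$ and decreases $m$. Moreover $m$ stays positive, since $e\ge W>\mu$. So we may assume $w\ge-1$.

Extend $w$ by $-1$ to nonadjacent pairs and to the diagonal. Then $\Gamma=\frac12\iint w$. All vertices $r,s,t$, distinct or not, satisfy
$$w(r,s)+w(r,t)+w(s,t)\le1.\tag{10}$$

*Step 1: the skeleton.* Take an optimal fractional partition. Let $T$ consist of the edges that have positive weight as two-vertex cliques. Then $T$ is triangle-free, since otherwise moving weight from three edges to their triangle would lower the total. By complementary slackness, $w=1$ on $T$. Every larger clique has at least three edges, so
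$$e(T)\ge(3W-e)/2>\tfrac14-2m.$$

Following the stability argument in [9], let $V_1$ be a $T$-neighbourhood of largest mass, and let $V_2=V\setminus V_1$. Then $e_T(V_1)=0$ and
$$e_T(V_1,V_2)+2e_T(V_2)\le|V_1||V_2|\le\tfrac14.$$
Hence $e_T(V_1,V_2)\ge1/4-4m$. It follows that
$$|V_i|=\tfrac12+O(\sqrt m),\qquad e(V_1)+e(V_2)\le5m,\qquad\iint_{V_1\times V_2}(1-w)\le8m.$$

Let $U$ be the set of vertices whose neighbours on their own side have mass more than $1/100$. Then $|U|=O(m)$. Put $A_0=V_1\setminus U$ and $B_0=V_2\setminus U$, with masses $p$ and $q$. Let $Z=\iint_{A_0\times B_0}(1-w)=O(m)$.

*Step 2: classifying the vertices.* Let $\alpha_r$ and $\beta_r$ be the averages of $w(r,\cdot)$ over $A_0$ and $B_0$. Averaging (10) gives
$$\tau_r:=\frac Z{pq}-\alpha_r-\beta_r\ge0,\qquad w(r,s)\le1-\alpha_r-\alpha_s,\qquad w(r,s)\le1-\beta_r-\beta_s.\tag{11}$$
Define
$$A=A_0\cup\{r\in U:\beta_r\ge1-\theta\},\qquad B=B_0\cup\{r\in U:\alpha_r\ge1-\theta\}.$$
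These sets are disjoint by (11). Let $Y$ be the set of remaining vertices, and put $y=|Y|=O(m)$. By symmetry, assume $d=|B|-|A|\ge0$.

Put $\varepsilon_r=1-\beta_r$ on $A$ and $\varepsilon_r=1-\alpha_r$ on $B$. Then $\int_{A_0}\varepsilon=Z/q$ and $\int_{B_0}\varepsilon=Z/p$.

For $r\in U\cap A$, let $k_r=|N(r)\cap A_0|$. For $r\in U\cap B$, let $k_r=|N(r)\cap B_0|$. Call such a vertex *high* if $k_r>1/4$, and *low* otherwise. Let $\zeta=O(m)$ be the mass of the high vertices.

Let $M$ be the total mass $\sum|r||s|$ of the nonedges joining two different sets among $A,B,Y$, excluding those between a high vertex and $A_0\cup B_0$. Let $M_U$ be the part of $M$ lying within $U$.

A high vertex has neighbours of mass more than $1/4$ in its own set $A_0$ or $B_0$. It has nonneighbours of mass at most $\theta/2$ in the other one. Counting edges therefore gives
$$m\ge m(d,y)-M-\mu(Y)+\zeta/5.\tag{12}$$

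*Step 3: repacking.* Define a symmetric function $\hat w$ as follows. It is $1$ between $A$ and $B$, it is $-1$ within $A$ and within $B$, and it equals $w$ within $Y$. For $r\in Y$, it is $\beta_r$ from $r$ to $B$ and $-\beta_r$ from $r$ to $A$. Put
$$\hat\Gamma=\frac12\iint\hat w=-\frac{d^2}2+d\int_Y\beta+\frac12\iint_{Y\times Y}w.$$

By (11), an edge $rs$ within $A$ or within $B$ satisfies $w(r,s)+1\le\varepsilon_r+\varepsilon_s$. This is the dual form of repacking that edge into crossing triangles. The contributions to $\Gamma-\hat\Gamma$ are as follows.

- Pairs within $A_0\cup B_0$ contribute at most $-Z+\frac1{100}(Z/p+Z/q)$.
- A vertex $r\in U\cap A$, paired with $A_0\cup B_0$, contributes at most $(k_r-q)\varepsilon_r+Z/q$ per unit mass. The symmetric bound holds for $U\cap B$.
- A vertex $r\in Y$, paired with $A_0\cup B_0$, contributes $Z/q-p\tau_r$ per unit mass.
- Pairs within $U$ contribute at most $O(m)\big(\int_{U\setminus Y}\varepsilon+\int_Y\tau\big)-\theta M_U$.

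For the last item, put $\xi=\varepsilon$ on $U\setminus Y$ and $\xi=\tau$ on $Y$. Then (11) gives $w(r,s)-\hat w(r,s)\le\xi_r+\xi_s$ on $U\times U$. On the nonedges counted by $M_U$, this bound improves by $\theta$, because $-1+\theta-\tau_r<\beta_r<1-\theta$ for $r\in Y$.

The total coefficient of $\varepsilon_r$ is at most $-1/5$ for a low vertex. For a high vertex it is at most $|p-q|+O(m)=O(m+d)$, and $\varepsilon_r\le\theta$. Thus
$$\Gamma\le\hat\Gamma-\frac15\Big(Z+\int_Y\tau+\int_{\rm low}\varepsilon\Big)-\theta M_U+O\big(\theta(m+d)\zeta\big).$$

The negative terms control $M$. The nonedges between $A_0$ and $B_0$ have mass at most $Z$. A low vertex $r$ misses mass at most $\varepsilon_r$ in the opposite set $A_0$ or $B_0$.

For $r\in Y$, the number $\tau_r$ is the average slack in (10) over $(s,t)\in A_0\times B_0$. If $s$ is not adjacent to $r$, the slack averaged over $t$ is at least $1-\beta_r>\theta$. The symmetric statement holds for $t$. So $r$ misses mass at most $\tau_r/\theta$ in $A_0\cup B_0$. Consequently,
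$$\Gamma\le\hat\Gamma-\theta M/5+O\big(\theta(m+d)\zeta\big).\tag{13}$$
In particular, $0<\Gamma\le-d^2/2+O(md+m^2)$, so $d=O(m)$.

*Step 4: the exceptional set.* The number $\hat\Gamma$ is the average, over $b\in B_0$, of the value of $\Gamma$ for $G[Y\cup\{b\}]$ with $b$ given mass $d$. Delete the nonneighbours of $b$ from $Y$ and apply Lemma 7. The average deleted mass is $O(M)$. Each term in that lemma changes by $O(m)$ times the deleted mass. Hence
$$\hat\Gamma\le\Psi(d,y)-c\mu(Y)+O(mM).$$
With $R=M+\mu(Y)$, inequality (13) now gives
$$\Gamma\le\Psi(d,y)-\theta R/10+O(\theta m\zeta).\tag{14}$$

We have $\Gamma>\Phi(m)\ge m^2/5$ and $\Psi\le y^2/18$. Since $\theta$ is small, (14) forces $y\ge m$. Therefore $\hat m:=m(d,y)=y/2+O(m^2)=\Theta(m)$.

We claim that $\Psi(d,y)\le\Phi(\hat m)$. If $g(d,y)>(\frac1{18}-c)y^2$, then $d/y\in[1/2,4/5]$, and the claim follows from the definition of $\Phi$. Otherwise it follows from $\Phi(\hat m)=(\frac1{18}+O(m))y^2$.

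By (9), $\Phi(\hat m)-\Phi(m)=\kappa(\hat m-m)$ for some $\kappa=\Theta(m)$. Combining this with (12) and (14) yields
$$\Gamma\le\Phi(m)+(\kappa-\theta/10)R+\big(O(\theta m)-\kappa/5\big)\zeta\le\Phi(m).$$
This is a contradiction. ∎

## 6. Nearly complete graphs

The next proposition and Lemma 3 complete the proof of Theorem 1(b). It does not follow from Proposition 6, because $H(\mu):=h(\sqrt{2\mu})$ is not concave.

**Proposition 9.** If $G$ is normalized and $\mu(G)$ is sufficiently small, then $W\le H(\mu)$.

*Proof.* On the $j$th piece of (1), $H'$ decreases from $\frac{2j}{j+1}$ to $\frac{2(j^2-j-1)}{j(j+1)}$. So the one-sided derivatives of $H$ at $\mu$ lie in $[2-6\sqrt{2\mu},\,2]$.

Fix a small $x_1>0$. Let $\tilde H$ agree with $H$ up to $x_1^2/2$ and continue with slope $2$. It satisfies the same derivative bounds, and $\tilde H\ge H$. We prove that $W\le\tilde H(\mu)$ always holds.

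Suppose $(G,w)$ is a counterexample. Keeping $w$ fixed, maximize $W-\tilde H(\mu)$ over all subgraphs and all normalized masses. Delete vertices of mass zero and call the result $G$. Put $x=\sqrt{2\mu}>0$. By (2),
$$W-2\mu>-\min(x,x_1)^3.\tag{15}$$
Proposition 6 gives $W\le\mu+1/48$, which rules out $x>3/8$. Then (8) gives $x=O(x_1)$. Also $w\ge-2$, since deleting an edge of smaller weight would increase the objective.

*Step 1: a multiplier.* Consider small changes of mass with sum zero. By maximality, the differential of $W$ vanishes in every direction in which that of $\mu$ does. So $dW=\lambda\,d\mu$ for some $\lambda$. Maximality also lets us take $\lambda$ between the one-sided derivatives of $\tilde H$. Thus $2-6x\le\lambda\le2$.

Put $A(u,r)=w(ur)+\lambda$ on edges and $A(u,r)=0$ on all other pairs. Then $A\ge-6x$. The function $W-\lambda\mu=W+\lambda e-\lambda/2$ is quadratic and stationary at $G$. So any mass change $z$ with sum zero changes it by exactly
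$$\tfrac12\sum_{u,r}A(u,r)z_uz_r.\tag{16}$$

*Step 2: the largest nonneighbourhood.* Choose $v$ maximizing $\delta=\delta_v$, and put $B=V\setminus N(v)$. Lemma 4 and Proposition 5 give $W\le\mathbb EX^2\le(3\mu\delta)^{2/3}$. With (15), this gives $\delta\ge x/2$.

Form $G_v$ by moving all the mass of $B$ to $v$. By (16), this changes $W-\lambda\mu$ by
$$L:=\sum_{ur\in E(G[B])}A(u,r)|u||r|\ge-3x\delta^2.$$
Some outcome of merging $G_v$ has at least as large a value of $W-\lambda\mu$ as $G_v$. By Proposition 5, its largest mass $X\ge\delta$ satisfies
$$-x^3-3x\delta^2\le h(X)-\tfrac\lambda2X^2\le3xX^2-\tfrac34X^3.$$
Hence $\delta\le X=O(x)$.

Let $C$ be the mass of the nonedges between $B$ and $N(v)$. Then
$$\delta^2-2e(B)+C=\sum_{u\in B}|u|\delta_u\le\delta^2.$$
So $\mu(G_v)-\mu(G)=e(B)-C$ has absolute value at most $e(B)=O(x^2)$. Between $\mu(G)$ and $\mu(G_v)$, the slopes of $\tilde H$ are $\lambda+O(x)$. The maximality of $G$ therefore gives
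$$L\le O(x)\,e(B).\tag{17}$$

*Step 3: $B$ is independent.* Suppose $e(B)>0$. For $u\in B$, put
$$\alpha_u=\sum_{r\in B\cap N(u)}|r|\,(w(ur)+2)\ge0.$$
By (17), $\sum_{u\in B}|u|\alpha_u\le O(x)e(B)$. Hence
$$\sum_{ur\in E(G[B])}|u||r|(\alpha_u+\alpha_r)\le\delta\sum_{u\in B}|u|\alpha_u\le O(x^2)e(B).$$
So some edge $ur$ within $B$ has $\alpha_u+\alpha_r=O(x^2)$.

Form $G'$ by moving the mass of $B$ to $u$ and $r$, giving each mass $\delta/2$. By (16), the change in $W-\lambda\mu$ is at least
$$L-\frac\delta2(\alpha_u+\alpha_r)+\frac{\delta^2}4A(u,r)\ge-O(x^3).$$
Each of $u,r$ has nonneighbours of mass at most $\delta$ in $N(v)$, so $\mu(G')=O(x^2)$. With (15), we conclude that
$$2\mu(G')-W(G')\le O(x^3).\tag{18}$$

Now merge $G'$ in a particular order. First merge $u$ successively with its nonneighbours. It survives all these merges with probability at least $(\delta/2)/(3\delta/2)=1/3$. Then do the same with $r$, and finish in any order. With probability at least $1/9$, both $u$ and $r$ lie in the final complete graph $K$.

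Since $W(K)\le X^2$, the quantity $2\mu(K)-W(K)$ is always nonnegative. On this event it is at least $\delta^2/4$. Therefore
$$2\mu(G')-W(G')\ge\delta^2/36\ge x^2/144.$$
This contradicts (18) when $x_1$ is small.

*Step 4: conclusion.* Since $e(B)=0$, the graph $G_v$ has the same $W$ and $\mu$ as $G$. In $G_v$, the vertex $v$ has mass $\delta\in[x/2,x]$ and is adjacent to every other vertex. Put $\lambda'=2-6x$. We claim that every outcome $K$ of merging $G_v$ satisfies
$$W(K)-\lambda'\mu(K)\le h(\delta)-\lambda'\delta^2/2.$$
If $v$ is heaviest in $K$, this follows from Proposition 5. Otherwise that proposition bounds the left side by
$$h(X)-\tfrac{\lambda'}2X^2-\tfrac{\lambda'-1}2\delta^2\le O(x^3)-\tfrac{\lambda'-1}2\delta^2<-\delta^3,$$
while the right side is at least $-\delta^3$ by (2). This proves the claim.

Taking expectations and using the derivative bounds for $\tilde H$, we obtain
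$$W\le h(\delta)+\lambda'(\mu-\delta^2/2)\le\tilde H(\mu).$$
This is a contradiction. ∎

## References

1. H. Bai, J. He, F. Ma and J. Yan, *Edge-disjoint cliques above the Turán number*, arXiv:2610.41371.
2. J. Balogh, J. He, R. A. Krueger, T. Nguyen and M. C. Wigal, *Clique covers and decompositions of cliques of graphs*, Advances in Combinatorics 2026:9; arXiv:2412.05522.
3. J. Balogh and M. C. Wigal, *Packing edge disjoint cliques in graphs*, Combinatorica 45 (2025), Article 56.
4. T. F. Bloom, *Erdős Problem 1017*, erdosproblems.com/1017.
5. A. Blumenthal, B. Lidický, Y. Pehova, F. Pfender, O. Pikhurko and J. Volec, *Sharp bounds for decomposing graphs into edges and triangles*, Combin. Probab. Comput. 30 (2021).
6. D. A. Dawson and D. Sankoff, *An inequality for probabilities*, Proc. Amer. Math. Soc. 18 (1967).
7. P. Erdős, *Some unsolved problems in graph theory and combinatorial analysis*, in Combinatorial Mathematics and its Applications, Academic Press, 1971, 97–109.
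8. P. Erdős, A. W. Goodman and L. Pósa, *The representation of a graph by set intersections*, Canad. J. Math. 18 (1966), 106–112.
9. Z. Füredi, *A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity*, J. Combin. Theory Ser. B 115 (2015).
10. E. Győri and B. Keszegh, *On the number of edge-disjoint triangles in $K_4$-free graphs*, Combinatorica 37 (2017).
11. D. Král', B. Lidický, T. L. Martins and Y. Pehova, *Decomposing graphs into edges and triangles*, Combin. Probab. Comput. 28 (2019).
12. L. Lovász, *On covering of graphs*, in Theory of Graphs (Tihany, 1966), Academic Press, 1968, 231–236.
13. B. Ning, *On the difference between clique partition and clique covering numbers*, arXiv:2609.20305.
14. D. R. Stinson, *Applications and generalizations of the variance method in combinatorial designs*, Utilitas Math. 22 (1982).
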